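\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\und}{\quad\mbox{ and }\quad}

\title{The Chung--Fuchs theorem\\ for dynamical random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a recurrent random walk on $\Z$ whose steps $X_i$ are resampled according to
independent Poisson clocks. Its recurrence is called dynamically stable if, almost surely,
the walk returns to the origin infinitely often at all times simultaneously.
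This is known for centered steps which are bounded (Benjamini, H\"aggstr\"om, Peres, and Steif)
or have a moment of order $2+\ve$ (Khoshnevisan, Levin, and M\'endez-Hern\'andez).

We show that the true threshold lies just above the first moment. Recurrence is dynamically
stable for every centered walk such that $|X_1|\exp(\log^\beta(e+|X_1|))$ is integrable for some
$\beta>1/2$. This includes all centered walks with finite variance or, more generally, with a moment
of order $1+\ve$. For every $\beta<1/2$ the statement is false, even for symmetric walks.
The positive result follows from a criterion which involves only the growth of the truncated
Green function.
\end{abstract}

\section{Introduction and main results}

Let $p$ be a probability measure on $\Z$ and let $(X_i(t))_{t\ge0}$, $i\ge1$, be independent right
continuous processes on a complete probability space, obtained as follows: $X_i(0)$ has law~$p$, and
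whenever a Poisson clock of rate~$1$ attached to~$i$ rings, the current value is replaced by an
independent sample from~$p$. The associated \emph{dynamical random walk} is
\[
   S_n(t):=X_1(t)+\dots+X_n(t),\qquad n\ge0,\ t\ge0 .
\]
For fixed $t$, this is an ordinary random walk with step distribution~$p$. We omit the argument
if $t=0$, and define
\[
   p_n(x):=\Pp[S_n=x] \und G(n):=\sum\nolimits_{0\le k<n}p_k(0).
\]

Suppose that the walk is recurrent, that is, $G(n)\to\infty$. Following \cite{BHPS}, we say that
recurrence is \emph{dynamically stable} if
\[
   \Pp[\mbox{for every $t\ge0$, there are infinitely many $n$ with $S_n(t)=0$}]=1,
\]
and \emph{dynamically sensitive} if this fails.

By the theorem of Chung and Fuchs \cite{CF}, the walk is recurrent whenever $p$ is
\emph{centered}, that is, $\E|X_1|<\infty$ and $\E X_1=0$. We ask how much integrability is
needed to make this conclusion dynamically stable. The answer will be given in terms of the functions
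\[
   w_\beta(x):=\exp\bigl((\log(e+x))^\beta\bigr),\qquad x\ge0,\ \beta\ge0,
\]
which, for $\beta<1$, grow more slowly than every positive power of~$x$.
The first two results require neither symmetry nor any regularity of~$p$.

\begin{theorem}\label{main}
Recurrence is dynamically stable provided
\begin{equation}\label{growth}
   \limsup_{n\to\infty}\ \frac{\log G(n)}{\sqrt{\log n}\,\log\log n}=\infty .
\end{equation}
\end{theorem}

\begin{corollary}\label{main-cor}
If $p$ is centered and, for some $\beta>1/2$,
\begin{equation}\label{moment}
   \E\bigl[\,|X_1|\,w_\beta(|X_1|)\,\bigr]<\infty,
\end{equation}
then recurrence is dynamically stable.
\end{corollary}

The exponent $1/2$ cannot be lowered. We write $f\asymp g$ if $f/g$ lies between two
strictly positive constants.

\begin{theorem}\label{sharp}
Let $0\le\gamma<1/2$ and suppose that $p$ is symmetric with
\begin{equation}\label{family}
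   p(z)\asymp\frac1{z^2\,w_\gamma(|z|)},\qquad z\ne0 .
\end{equation}
Then the walk is recurrent, but almost surely there exists $t\ge0$ such that $S_n(t)\ne0$
for every $n\ge1$.
\end{theorem}

\begin{remark}{\rm
1. Dynamical random walks were introduced by Benjamini, H\"aggstr\"om, Peres, and Steif \cite{BHPS},
who proved dynamical stability of recurrence for centered $p$ with finite support.
Khoshnevisan, Levin, and M\'endez-Hern\'andez \cite{KLM} extended this to centered $p$ having
a moment of order $2+\ve$, by means of a gambler's ruin estimate. We know of no earlier proof of
stability which covers all centered walks of finite variance, or any walk of infinite variance.

2. A walk with heavy tails may jump far over the origin, so that changes of sign are of little use
for us. Instead, we replace the origin by a spread-out target. The time spent in this target varies
slowly with~$t$, and if it is large, then missing the origin itself is so unlikely
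that a union bound over all rings of the clocks is affordable.

3. Hoffman \cite{Hoffman} showed that recurrence of the simple random walk on $\Z^2$ is dynamically
sensitive (see also \cite{AH}). Like his proof, our proof of Theorem~\ref{sharp} is based on a second moment
argument, a method for finding exceptional times which goes back to~\cite{HPS}. The main work is the
estimate of correlations in Proposition~\ref{two-times}.

4. If $0\le\beta<\gamma$, then (\ref{family}) implies (\ref{moment}). So the Chung--Fuchs theorem
itself is not dynamically stable, whereas the strong law of large numbers is (see \cite{BHPS}).

5. We do not decide the borderline cases $\beta=1/2$ and $\gamma=1/2$, and we do not
claim that (\ref{growth}) is necessary.
}\end{remark}

In Section 2, we deduce Corollary \ref{main-cor} from Theorem \ref{main} and apply the results to some
familiar classes of walks. Section~3 contains two general estimates for the dynamics.
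Theorem~\ref{main} is proven in Section~4, and Theorem~\ref{sharp} in Section~5.

\section{Examples}

We begin with elementary properties of $G$. The third one is a quantitative form of the argument
of Chung and Ornstein \cite{CO}.

\begin{lemma}\label{green}
\begin{itemize}
\item[\rm 1.] For all $x\in\Z$ and $n\ge1$,
\[
   \sum_{0\le k<n}\Pp[x+S_k=0]\le \Pp[x+S_k=0\mbox{ for some }0\le k<n]\,G(n)\le G(n).
\]
\item[\rm 2.] For all $m,n\ge1$, $G(m+n)\le G(m)+G(n)$.
\item[\rm 3.] If $p$ is centered and {\rm(\ref{moment})} holds with $0<\beta\le1$, then there exists $c>0$
such that $G(n)\ge c\,w_\beta(n^{1/4})$ for every $n\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Apply the strong Markov property at the first visit to $-x$.

2. Condition on $S_m$ and use part 1.

3. Let $K$ denote the expectation in (\ref{moment}) and let $y:=n^{1/4}$, so that $w_\beta(y)\le4y$.
We split each step according to whether $|X_i|\le y$ or not, and center both parts. For $k\le n$, this yields
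\[
   \E|S_k|\le\sqrt n\,y+2n\,\E[|X_1|;|X_1|>y]\le\frac{(4+2K)\,n}{w_\beta(y)}=:r,
\]
where $r\ge1$. By Markov's inequality and part 1,
\[
   n/2\le\sum\nolimits_{0\le k<n}\Pp[|S_k|\le2r]\le(4r+1)G(n)\le5r\,G(n). \qedhere
\]
\end{proof}

Since $w_\beta$ increases with $\beta$, we may assume in Corollary~\ref{main-cor} that $1/2<\beta\le1$.
Then Lemma~\ref{green},3 implies (\ref{growth}). Thus Corollary~\ref{main-cor} is a consequence of Theorem~\ref{main}.

In particular, recurrence is dynamically stable if $p$ is centered and $\E|X_1|^{1+\ve}<\infty$ for some
$\ve>0$. This covers every centered walk of finite variance, and every centered walk in the domain of attraction of a stable law of
index $\alpha\in(1,2]$, whatever its skewness.

Next let $p$ be symmetric with $p(z)\asymp|z|^{-1-\alpha}$ for $z\ne0$. Such a walk is recurrent if and only if
$\alpha\ge1$. For $\alpha>1$, recurrence is dynamically stable. For $\alpha=1$, it is dynamically
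sensitive, by Theorem~\ref{sharp} with $\gamma=0$.

Finally, the symmetric walks satisfying (\ref{family}) with $0<\gamma<1$ interpolate between these two cases. All of them are
centered. Their recurrence is dynamically sensitive if $\gamma<1/2$, and dynamically stable if $\gamma>1/2$
(take $\beta\in(1/2,\gamma)$ in Corollary~\ref{main-cor}).

\section{Two estimates for the dynamics}

In this section we fix $N\ge1$ and write $X(t):=(X_1(t),\dots,X_N(t))$. This is a stationary reversible Markov chain on $\Z^N$.

\begin{lemma}\label{union}
For every $B\subset\Z^N$,
\[
   \Pp[X(t)\in B\mbox{ for some }t\in[0,1]]\le(N+1)\,\Pp[X(0)\in B].
\]
\end{lemma}

\begin{proof}
The rings of the first $N$ clocks divide $[0,1]$ into intervals, the expected number of which is $N+1$.
Given the clocks, $X(t)$ is constant on each of these intervals and has the same law as $X(0)$.
\end{proof}

Let $X^{(i)}$ be obtained from $X=X(0)$ by replacing $X_i$ with an independent copy $X_i'$. For bounded
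functions $f$ on $\Z^N$, we define
\[
   \En(f):=\sum\nolimits_{i=1}^N\E\bigl[(f(X^{(i)})-f(X))^2\bigr].
\]
The following maximal inequality is a standard consequence of the forward-backward martingale decomposition of Lyons and
Zheng \cite{LZ}. We include the argument. For random variables, $\|\cdot\|$ denotes the norm in $L^2(\Pp)$.

\begin{lemma}\label{maximal}
For every bounded function $f$ on $\Z^N$ and every $\delta>0$,
\[
   \Bigl\|\sup_{0\le t\le\delta}|f(X(t))-f(X(0))|\Bigr\|\le3\sqrt{\delta\,\En(f)}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the generator of the chain. Then
\[
   M_t:=f(X(t))-f(X(0))-\int_0^tLf(X(u))\,du
\]
is a martingale with $\E M_\delta^2=\delta\,\En(f)$. The chain reversed at time $\delta$ (and made right continuous) has the
same law; let $\hat M$ be the corresponding martingale. For each $t\in[0,\delta]$, almost surely,
\[
   2\bigl(f(X(t))-f(X(0))\bigr)=M_t+\hat M_{\delta-t}-\hat M_\delta ,
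\]
since the integrals cancel. By right continuity, it suffices to consider countably many~$t$.
Doob's inequality now yields the statement, even with the constant $5/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on, $\vp(\theta):=\E e^{i\theta X_1}$, and $\int\cdots d\theta$ denotes the integral with respect to
\emph{normalized} Lebesgue measure on $[-\pi,\pi]$.

We first study a single scale. Let us fix $\Lambda\ge1000$ and integers $l,m,n\ge1$ such that
\begin{equation}\label{triple}
   G(n)\ge\Lambda\,G(m)\und l\le m^3/n^2 .
\end{equation}
Then $l\le m\le n$. Let $J_1,J_2,J_3$ be uniformly distributed on $\{0,\dots,m-1\}$, independent of each other and of the walk,
and let $J:=J_1+J_2+J_3$. We define
\[
   \kappa(x):=\Pp[x+S_J=0],\qquad \rho(z):=\sup_{x\in\Z}|\kappa(x+z)-\kappa(x)|,\qquad \sigma:=\frac{G(m)}{m^{3/2}} .
\]
Clearly, $0\le\rho\le1$, $\rho(-z)=\rho(z)$, and $\rho(z+z')\le\rho(z)+\rho(z')$.

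\begin{lemma}\label{smooth}
For every $k\ge1$, $\|\rho(S_k)\|\le2\sigma\sqrt k$. In particular, $\|\rho(X_1-X_1')\|\le4\sigma$.
\end{lemma}

\begin{proof}
The characteristic function of $S_{J_1}$ is $a:=m^{-1}(1+\vp+\dots+\vp^{m-1})$. We have $|a|\le1$ and
$|1-\vp|\,|a|\le2/m$. By Parseval's identity and Lemma~\ref{green},1,
\[
   \int|a|^2\,d\theta=\sum\nolimits_x\Pp[S_{J_1}=x]^2\le G(m)/m .
\]
Since $\kappa(x)=\int e^{ix\theta}a^3\,d\theta$, the Cauchy--Schwarz inequality shows that
\[
   \rho(z)^2\le\frac{G(m)}m\int|1-e^{iz\theta}|^2\,|a|^4\,d\theta .
\]
Moreover, $\E|1-e^{i\theta S_k}|^2=2\,{\rm Re}(1-\vp^k)\le2k\,|1-\vp|$. Therefore
\[
   \E\rho(S_k)^2\le\frac{G(m)}m\cdot\frac{4k}m\int|a|^3\,d\theta\le4k\sigma^2 . \qedhere
\]
\end{proof}

The time spent in the spread-out target is measured by
\begin{equation}\label{def-F}
   F(t):=\sum\nolimits_{0\le k<n}\kappa\bigl(S_{l+k}(t)-S_l(t)\bigr),\qquad t\ge0 .
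\end{equation}
It is important that $F$ depends only on the processes $X_i$ with $l<i<l+n$.

\begin{lemma}\label{interval}
For every compact interval $I\subset[0,\infty)$ of length at most $(m/n)^3$,
\[
   \Pp[F(t)\ge G(n)/8\mbox{ for every }t\in I]\ge1/32 .
\]
\end{lemma}

\begin{proof}
By stationarity, we may assume that $I=[0,\delta]$ with $\delta=(m/n)^3$. Since $J<3m$, Lemma~\ref{green},2 and
(\ref{triple}) imply that
\[
   \E F(0)=\sum\nolimits_{0\le k<n}\Pp[S_{k+J}=0]\ge G(n)-G(3m)\ge G(n)/2 .
\]
By Lemma~\ref{green},1, $\sum_{0\le k<n}\E\kappa(x+S_k)\le G(n)$ for every $x\in\Z$. So the Markov property yields
$\E F(0)^2\le2G(n)\,\E F(0)$. By the Paley--Zygmund inequality,
\begin{equation}\label{static}
   \Pp[F(0)\ge G(n)/4]\ge\frac{(\E F(0))^2}{4\,\E F(0)^2}\ge\frac1{16}.
\end{equation}
Replacing $X_i$ by $X_i'$ changes $F(0)$ by at most $n\rho(X_i-X_i')$, and fewer than $n$ indices $i$ matter.
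Hence $\En(F(0))\le16n^3\sigma^2$, by Lemma~\ref{smooth}. By Lemma~\ref{maximal},
\[
   \Bigl\|\sup_{t\in I}|F(t)-F(0)|\Bigr\|\le12\,\sigma\sqrt{\delta n^3}=12\,G(m).
\]
Thus the supremum exceeds $G(n)/8$ with probability at most $(96/\Lambda)^2\le1/32$. Together with (\ref{static}), this proves the lemma.
\end{proof}

Large values of $F$ force a visit to the origin, at all times simultaneously.

\begin{lemma}\label{forcing}
Outside an event of probability at most
\[
   (224/\Lambda)^2+18\,n^2e^{-\Lambda/144},
\]
the following holds: For every $t\in[0,1]$ with $F(t)\ge G(n)/8$, there exists $k\ge l$ such that $S_k(t)=0$.
\end{lemma}

\begin{proof}
By subadditivity of $\rho$ and Lemma~\ref{smooth}, $\En(\rho(S_l))\le16\,l\sigma^2$. So, by Lemmas~\ref{maximal}
and~\ref{smooth} and by (\ref{triple}),
\[
   \Bigl\|\sup_{0\le t\le1}n\rho(S_l(t))\Bigr\|\le14\,n\sigma\sqrt l\le14\,G(m).
\]
Hence, outside an event of probability at most $(224/\Lambda)^2$, we have $n\rho(S_l(t))\le G(n)/16$ for all $t\in[0,1]$,
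and then $F(t)\ge G(n)/8$ implies that $\sum_{0\le k<n}\kappa(S_{l+k}(t))\ge G(n)/16$.

Let $B$ denote the event that
\[
   \sum\nolimits_{0\le k<n}\kappa(S_{l+k})\ge G(n)/16\und S_{l+k}\ne0\mbox{ for all }0\le k<n+3m .
\]
It depends only on the first $5n$ steps, and $(5n+1)\,3m\le18n^2$. In view of Lemma~\ref{union}, it remains to show that
\begin{equation}\label{PB}
   \Pp[B]\le3m\,e^{-\Lambda/144}.
\end{equation}
Let $h(x):=\Pp[x+S_j=0\mbox{ for some }0\le j<3m]$. Since $\Pp[J=j]\le1/m$ for every $j$, Lemma~\ref{green} yields
$\kappa\le3G(m)h/m$. On $B$, we therefore have $\sum_{l\le k<l+n}h(S_k)\ge m\Lambda/48$. We divide $\{l,\dots,l+n-1\}$ into the
$3m$ residue classes modulo $3m$. On $B$, at least one class $Q$ satisfies $\sum_{k\in Q}h(S_k)\ge\Lambda/144$.

Now let us fix a class $Q$ and define, for $k\in Q$,
\[
   W_k:=e^{h(S_k)}\,1_{[S_j\ne0\text{ for all }k\le j<k+3m]} .
\]
Then $W_k$ is determined by the first $k+3m$ steps, and its conditional expectation given the first $k$ steps equals
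$e^{h(S_k)}(1-h(S_k))\le1$. Hence $\E\prod_{k\in Q}W_k\le1$. By Markov's inequality,
\[
   \Pp\Bigl[B,\ \sum\nolimits_{k\in Q}h(S_k)\ge\Lambda/144\Bigr]\le e^{-\Lambda/144}.
\]
Summing over the classes we obtain (\ref{PB}).
\end{proof}

The growth condition is used only to find many separated scales at which the ratio $n/m$ is not too large.

\begin{lemma}\label{scales}
Suppose that {\rm(\ref{growth})} holds. Then there are arbitrarily large integers $T$ for which the following is true.
There exist an integer $D$ with $2^D\ge T^2$ and $K:=100D\le T$, and triples $(l_j,m_j,n_j)$, $1\le j\le K$, which satisfy
{\rm(\ref{triple})} with $\Lambda=T^2$, such that
\[
   n_j/m_j\le2^D,\qquad l_j\ge T^2,\qquad n_j\le2^T,
\]
and $l_j+n_j\le l_{j+1}$ whenever $j<K$.
\end{lemma}

\begin{proof}
Let $g(k):=\log_2G(2^k)$, $k\ge0$. Then $g(0)=0$ and, by Lemma~\ref{green},2, $0\le g(k+1)-g(k)\le1$.
By (\ref{growth}), the sequence $g(T)/(\sqrt T\log T)$, $T\ge2$, is unbounded.

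Given $T\ge2$, let $\lambda:=2\log_2T$, $a_0:=0$, and let $a_i$ be the smallest integer with $g(a_i)\ge g(a_{i-1})+\lambda$.
Then $g(a_i)\le i(\lambda+1)$ and $d_i:=a_i-a_{i-1}\ge\lambda$. If $M$ is the largest index with $a_M\le T$, then
$g(T)\le(M+1)(\lambda+1)$. So there are arbitrarily large $T$ such that $M>2801\sqrt T$. We fix one of them.

We claim that, for some $D\in\{1,2,4,\dots\}$, at least $700D$ of the indices $1\le i\le M$ satisfy
\begin{equation}\label{class}
   D/2<d_i\le D .
\end{equation}
Suppose not, and let $D^\ast$ be the power of $2$ in $[\sqrt T,2\sqrt T)$. Then fewer than $1400D^\ast\le2800\sqrt T$ of
these indices satisfy $d_i\le D^\ast$. Since $d_1+\dots+d_M\le T$, at most $\sqrt T$ of them satisfy $d_i>D^\ast$. This contradicts
the choice of~$T$.

Having chosen $D$, we note that $D\ge\lambda$, that is, $2^D\ge T^2$, and that $700D\le M\le T$. We list the indices satisfying (\ref{class}) in increasing order.
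For $1\le j\le K$, let $i$ be the entry at position $7j$ and
\[
   m_j:=2^{a_{i-1}},\qquad n_j:=2^{a_i},\qquad l_j:=4^{-D}m_j .
\]
Then $G(n_j)\ge T^2G(m_j)$, $n_j\le2^T$, $n_j/m_j\le2^D$, and hence $l_j\le m_j^3/n_j^2$. Since six entries are skipped before each chosen one,
$m_1\ge8^D$ and $m_{j+1}\ge8^Dn_j$. Thus the $l_j$ are integers, $l_1\ge2^D\ge T^2$, and $l_{j+1}\ge2^Dn_j\ge l_j+n_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\ge32$, $D$, $K$, and $(l_j,m_j,n_j)$ be as in Lemma~\ref{scales}, and let $F_1,\dots,F_K$ be the corresponding
processes (\ref{def-F}). They are independent, since they depend on disjoint sets of steps.

We divide $[0,1]$ into $8^D$ closed intervals of length $8^{-D}\le(m_j/n_j)^3$. Let us call such an interval $I$ good if, for some $j$,
$F_j\ge G(n_j)/8$ on all of $I$. By Lemma~\ref{interval} and independence, the probability that some interval is not good is at most
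\[
   8^D(31/32)^{100D}\le2^{-D}\le T^{-2}.
\]
Applying Lemma~\ref{forcing} to each of the $K\le T$ triples, we see that, outside an event of probability at most
\[
   T^{-2}+T\bigl(224^2\,T^{-4}+18\cdot4^Te^{-T^2/144}\bigr),
\]
every $t\in[0,1]$ admits some $k\ge T^2$ with $S_k(t)=0$. This bound tends to $0$ as $T\to\infty$, and $T$ can be taken arbitrarily large.
So, for each integer $q$, almost surely every $t\in[0,1]$ admits some $k\ge q$ with $S_k(t)=0$. By stationarity, the same holds
for each of the intervals $[1,2],[2,3],\dots$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Throughout this section, $p$ is symmetric and satisfies (\ref{family}) with $0\le\gamma<1/2$. The letters $c,C$ denote strictly
positive constants which depend only on $p$ and may change from line to line. Let
\[
   w:=w_\gamma,\qquad b(n):=n/w(n),\qquad \psi:=1-\vp,\qquad \ve_j:=w(2^j)/G(2^j).
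\]
The function $w$ is increasing and slowly varying, and $b(n)\ge1/4$ for $n\ge1$. For bounded functions $f$ on $\Z$ and $z\in\Z$, we define
\[
   \xi_zf(x):=f(x+z)-\E f(x+X_1)=f(x+z)-p\ast f(x).
\]
The norms in $\ell^1(\Z)$ and $\ell^2(\Z)$ are denoted by $|\cdot|_1$ and $|\cdot|_2$. Finally, let
\[
   \tau(t):=\inf\{n\ge1\colon S_n(t)=0\}.
\]

We first collect what we need to know about the walk at a fixed time. The proof of part~3 uses the well known method of bounding
total variation distances by increments of entropy (cf.\ \cite{KV,BDKY}).

\begin{lemma}\label{fixed}
\begin{itemize}
\item[\rm 1.] For every $n\ge1$,
\[
   \sup_xp_n(x)\le\int|\vp|^n\,d\theta\le\frac C{b(n)}\und \int\sqrt{1-\vp^2}\,|\vp|^n\,d\theta\le\frac C{\sqrt n\,b(n)} .
\]
\item[\rm 2.] The walk is recurrent, $\sum_{j\ge0}\ve_j^2<\infty$, and $\Pp[\tau(0)>n]\ge c/G(n)$ for $n\ge1$.
\item[\rm 3.] For every $n\ge0$, $\sum_zp(z)\,|\xi_zp_n|_1^2\le C/(n+1)$.
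\end{itemize}
\end{lemma}

\begin{proof}
For $0<|\theta|\le\pi$,
\[
   \psi(\theta)=\sum\nolimits_zp(z)(1-\cos z\theta)\asymp|\theta|/w(1/|\theta|).
\]
Indeed, the terms with $|z|\le\pi/|\theta|$ give the lower bound, and the upper bound follows from $1-\cos u\le\min\{2,u^2\}$ and Karamata's theorem on sums
of regularly varying sequences. Moreover, $w(b(n))\asymp w(n)$, since the logarithms of these numbers differ by $O((\log n)^{2\gamma-1})$.
Hence $n\psi(\theta)\asymp|\theta|\,b(n)\,w(b(n))/w(1/|\theta|)$ and, $w$ being increasing,
\begin{equation}\label{psi}
   \begin{aligned}
   n\psi(\theta)&\le C|\theta|\,b(n),&&\mbox{if }|\theta|\,b(n)\le1,\\
   n\psi(\theta)&\ge c\,|\theta|\,b(n),&&\mbox{if }|\theta|\,b(n)\ge1 .
   \end{aligned}
\end{equation}

1. Since $p(1),p(2)>0$, we have $\min\vp>-1$, and therefore $|\vp|\le e^{-c\psi}$. Further, $1-\vp^2\le2\psi$ and
$\sqrt{n\psi}\,e^{-cn\psi}\le Ce^{-cn\psi/2}$. So both estimates follow from (\ref{psi}).

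2. For even $n$, $\vp^n\ge\max\{0,1-n\psi\}$, and hence $p_n(0)\ge c/b(n)$, by (\ref{psi}). Together with part 1, this shows that
\begin{equation}\label{G-incr}
   G(2^{j+1})-G(2^j)\asymp w(2^j),\qquad j\ge1 .
\end{equation}
In particular, the walk is recurrent. If $j-j^{1-\gamma}/2\le i\le j$, then $w(2^i)\ge c\,w(2^j)$, by the mean value theorem.
Summing (\ref{G-incr}) we obtain that $\ve_j\le C(1+j)^{\gamma-1}$. This is square summable, since $\gamma<1/2$.

By (\ref{G-incr}), $G(2^{j+1})/G(2^j)\to1$, so that $G$ is slowly varying. For $0<s<1$, the renewal equation states that
\[
   \Bigl(\sum\nolimits_{n\ge0}s^n\,\Pp[\tau(0)>n]\Bigr)\Bigl(\sum\nolimits_{n\ge0}s^np_n(0)\Bigr)=\frac1{1-s}.
\]
We apply Karamata's Tauberian theorem for power series \cite[XIII.5, Theorem 5]{Feller} to both factors. Since $\Pp[\tau(0)>n]$ is decreasing,
it yields $G(n)\,\Pp[\tau(0)>n]\to1$.

3. Let $H_n:=-\sum_xp_n(x)\log p_n(x)$. By part 1, $H_n\ge\log b(n)-C$ for $n\ge1$. For $y\ge3$, the truncation inequality for
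characteristic functions and (\ref{psi}) show that
\[
   \Pp[|S_n|>y\,b(n)]\le2\sup\{n\psi(\theta)\colon|\theta|\le2/(y\,b(n))\}\le C/y .
\]
Comparing $p_n$ with the probability measure proportional to $(1+x^2/b(n)^2)^{-1}$ we hence get
\[
   H_n\le\log(Cb(n))+\E\log(1+S_n^2/b(n)^2)\le\log b(n)+C .
\]
The increment $H_{n+1}-H_n$ is the mutual information of $X_1$ and $S_{n+1}$, and therefore decreases with $n$. Since
$H_{n+1}-H_{\lceil n/2\rceil}\le C$, we conclude that $H_{n+1}-H_n\le C/(n+1)$. Finally, this mutual information is the average, with respect
to $p(z)$, of the relative entropy of $p_n(\cdot-z)$ with respect to $p_{n+1}$. So Pinsker's inequality and the symmetry of $p$ yield
$\sum_zp(z)|\xi_zp_n|_1^2\le2(H_{n+1}-H_n)$.
\end{proof}

For $0<s<1$ and $x,y\in\Z$, let
\[
   U:=\sum\nolimits_{i\ge0}s^ip_i\und\Gamma(x,y):=\sum\nolimits_zp(z)\,\xi_zU(x)\,\xi_zU(y).
\]
The constants in the next lemma do not depend on $s$.

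\begin{lemma}\label{covariance}
We have $\Gamma(0,0)\le C$ and, for all $k\ge1$, $0<t\le1$, and $x,y\in\Z$,
\[
   \E\,\bigl|\Gamma\bigl(x+S_k(0),\,y+S_k(t)\bigr)\bigr|\le C\,\frac{w(k)^2}k\,\log\frac et .
\]
\end{lemma}

\begin{proof}
Since $\sum_zp(z)|e^{iz\theta}-\vp(\theta)|^2=1-\vp(\theta)^2$, Fourier inversion, Minkowski's inequality, and Lemma~\ref{fixed},1 show that
\begin{equation}\label{pointwise}
   \sup_x\Bigl(\sum\nolimits_zp(z)\,\xi_zp_i(x)^2\Bigr)^{1/2}\le C\,w(i)\,i^{-3/2},\qquad i\ge1 .
\end{equation}
For $i=0$, the left side is at most $1$. Summing over $i$ we obtain $\Gamma(0,0)\le C$.

Now let us fix $k\ge1$. For $0\le r\le k$, we introduce the seminorm
\[
   N_r(f):=\sup_x\Bigl(\sum\nolimits_zp(z)\,\E\bigl[(p_r\ast|\xi_zf|)(x+S_{k-r})^2\bigr]\Bigr)^{1/2}.
\]
By Jensen's inequality, it decreases with $r$. Let $R$ be the number of the first $k$ clocks which ring during $[0,t]$. Given the clocks,
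$S_k(0)=Y+V$ and $S_k(t)=Y+V'$, where $Y,V,V'$ are independent with laws $p_{k-R},p_R,p_R$. By the Cauchy--Schwarz inequality, the conditional expectation of
$|\Gamma(x+S_k(0),y+S_k(t))|$ is therefore at most
\[
   N_R(U)^2\le N_r(U)^2,\qquad\mbox{where } r:=\min\{R,\lfloor k/2\rfloor\}.
\]
Since $k-r\ge k/2$, Lemma~\ref{fixed},1 implies that
\begin{equation}\label{ell2}
   N_r(f)^2\le\frac C{b(k)}\sum\nolimits_zp(z)\,\bigl|\,p_r\ast|\xi_zf|\,\bigr|_2^2 .
\end{equation}
We write $U=U_1+U_2+U_3$, collecting the terms $s^ip_i$ with $i<r$, $r\le i<k$, and $i\ge k$, respectively.

If $r=0$, then $U_1=0$. Otherwise, $|p_r\ast f|_2^2\le|p_r|_2^2\,|f|_1^2\le C|f|_1^2/b(r)$ for every $f\in\ell^1(\Z)$. So, by (\ref{ell2}) and Lemma~\ref{fixed},3,
\[
   N_r(U_1)^2\le\frac C{b(k)\,b(r)}\Bigl(\sum_{0\le i<r}\frac1{\sqrt{i+1}}\Bigr)^2\le\frac{Cr}{b(k)\,b(r)}\le C\,\frac{w(k)^2}k .
\]
For $U_2$, we use (\ref{ell2}), the inequality $|p_r\ast f|_2\le|f|_2$, and Parseval's identity. Since $(1-\vp^2)\sum_{r\le i<k}|\vp|^i\le2$, we get
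\begin{align*}
   N_r(U_2)^2&\le\frac C{b(k)}\int(1-\vp^2)\Bigl(\sum_{r\le i<k}|\vp|^i\Bigr)^2d\theta\\
   &\le\frac C{b(k)}\sum_{r\le i<k}\frac{w(k)}{i+1}\le C\,\frac{w(k)^2}k\,\log\frac{ek}{r+1}.
\end{align*}
By (\ref{pointwise}) and Karamata's theorem,
\[
   N_r(U_3)\le N_0(U_3)\le C\sum\nolimits_{i\ge k}w(i)\,i^{-3/2}\le C\,w(k)/\sqrt k .
\]
It remains to average over the clocks. The variable $R$ is binomial with parameters $k$ and $1-e^{-t}\ge t/2$, and hence $\E(R+1)^{-1}\le2/(kt)$.
Since $(r+1)^{-1}\le(R+1)^{-1}+2/k$, Jensen's inequality yields $\E\log(ek/(r+1))\le\log(4e/t)$.
\end{proof}

\begin{proposition}\label{two-times}
For all $j\ge0$ and $0<t\le1$,
\[
   \Pp[\tau(0)>2^j,\ \tau(t)>2^j]\le\frac C{\sqrt t\;G(2^j)^2}.
\]
\end{proposition}

\begin{proof}
Let us fix $t$ and define
\[
   \ell:=\log(e/t),\qquad B_k:=[\tau(0)>k,\ \tau(t)>k],\qquad u_j:=G(2^j)^2\,\Pp[B_{2^j}].
\]
Clearly, $u_0\le1$. So let $j\ge1$, $n:=2^j$, and $s:=e^{-1/n}$. By the strong Markov property and symmetry, $U(x)/U(0)$ is the expectation of
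$s^{\tau_x}$, where $\tau_x:=\inf\{i\ge0\colon x+S_i=0\}$. Moreover, $\E[1-s^{\tau(0)}]=1/U(0)$.

Let $\mathcal F_k$ be generated by the pairs $(X_i(0),X_i(t))$, $i\le k$. On $[\tau(0)>k]$, the conditional expectation of $s^{\tau(0)}$ given
$\mathcal F_{k+1}$ is $s^{k+1}U(S_{k+1})/U(0)$. Therefore
\[
   \E[s^{\tau(0)}\mid\mathcal F_{k+1}]-\E[s^{\tau(0)}\mid\mathcal F_k]=1_{[\tau(0)>k]}\,\frac{s^{k+1}}{U(0)}\;\xi_{X_{k+1}}U(S_k),
\]
and the same holds for the walk at time $t$. With probability $e^{-t}$, the clock of $X_{k+1}$ does not ring during $[0,t]$, and then $X_{k+1}(t)=X_{k+1}(0)$.
Given that it rings, these two variables are independent. By orthogonality of martingale differences,
\[
   U(0)^2\,\E\bigl[(1-s^{\tau(0)})(1-s^{\tau(t)})\bigr]=1+e^{-t}\sum_{k\ge0}s^{2k+2}\,\E\bigl[\Gamma(S_k(0),S_k(t));B_k\bigr].
\]
The left side is at least $c\,u_j$, since $U(0)\ge G(n)/e$ and both factors exceed $1-1/e$ on $B_n$.

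On the right side, the term with $k=0$ is bounded, by Lemma~\ref{covariance}. If $k\ge1$ and $0\le k'\le k/2$, then $B_k\subset B_{k'}$.
Conditioning on $\mathcal F_{k'}$ and applying Lemma~\ref{covariance} to the next $k-k'$ steps, we see that
\[
   \E\bigl[\,|\Gamma(S_k(0),S_k(t))|\,;B_k\bigr]\le C\ell\,\frac{w(k)^2}k\,\Pp[B_{k'}].
\]
We take $k'=0$ for $k=1$, $k'=2^i$ for $2^{i+1}\le k<2^{i+2}\le n$, and $k'=n/2$ for $k\ge n$. By slow variation,
\[
   \sum_{2^{i+1}\le k<2^{i+2}}\frac{w(k)^2}k\le C\,w(2^i)^2\und\sum_{k\ge n}e^{-2k/n}\,\frac{w(k)^2}k\le C\,w(n/2)^2 .
\]
Since $w(2^i)^2\,\Pp[B_{2^i}]=\ve_i^2u_i$, there is a constant $C_1\ge1$, depending only on $p$, such that
\[
   u_j\le C_1\ell\,\Bigl(1+\sum\nolimits_{0\le i<j}\ve_i^2u_i\Bigr),\qquad j\ge0 .
\]
By induction, the expression in parentheses is at most $\prod_{0\le i<j}(1+C_1\ell\ve_i^2)$. By Lemma~\ref{fixed},2, we may choose $i_0$ such that
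$C_1\sum_{i\ge i_0}\ve_i^2\le1/4$. Thus
\[
   u_j\le C\,\ell^{\,i_0+1}e^{\ell/4}\le C/\sqrt t . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Recurrence has been shown in Lemma~\ref{fixed},2. The sets
\[
   E_j:=\{t\in[0,1]\colon\tau(t)>2^j\},\qquad j\ge0,
\]
decrease with $j$. Let $Z_j$ be the Lebesgue measure of $E_j$. By Lemma~\ref{fixed},2, Proposition~\ref{two-times}, and stationarity,
\[
   \E Z_j\ge\frac c{G(2^j)}\und\E Z_j^2\le\frac C{G(2^j)^2}\int_0^1\!\!\int_0^1\frac{dt\,dt'}{\sqrt{|t-t'|}}\le\frac C{G(2^j)^2}.
\]
Hence $\Pp[E_j\ne\emptyset]\ge(\E Z_j)^2/\E Z_j^2\ge c$ for every $j$. By compactness, with probability at least $c$, there is a point $t$
which belongs to the closure of every $E_j$.

If some clock rings at $t$, then one of the two walks with steps $X_i(t-)$ or $X_i(t)$, $i\ge1$, never returns to the origin.
This has probability $0$, since there are only countably many rings and, given the clocks, each of these walks is an ordinary recurrent
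random walk. If no clock rings at $t$, then, for each $j$, the first $2^j$ steps are constant near $t$, and hence $t\in E_j$.

So, with strictly positive probability, $\tau(t)=\infty$ for some $t\in[0,1]$. The process $(X_i(\cdot))_{i\ge1}$ is stationary and mixing,
being a product of independent mixing processes. By the ergodic theorem, almost surely infinitely many of the intervals $[q,q+1]$, $q=0,1,2,\dots$,
contain such a time.
\end{proof}

\end{document}
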